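\documentclass[aps,pra,reprint,twoside]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Extremal Tsirelson inequalities beyond the minimal scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Tsirelson bound of the CHSH expression is a mixture of finer quantum constraints that involve marginals. This finding has led to a detailed picture of the dual of the quantum set, but only in the (2,2,2) scenario. Here, we allow any number of binary settings. For every nonlocal exposed matrix of quantum correlators, we determine the affine hull and the dimension of the face of Bell expressions that it maximizes. We then show that the decomposition of CHSH extends to every correlation inequality with a quantum advantage if and only if one party has at most three settings. With four settings each, we give an explicit extremal Tsirelson inequality whose quantum bound exceeds its local bound. Finally, we prove that the quantum set is not self-dual in any nontrivial Bell scenario.
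\end{abstract}

\maketitle

\textit{Introduction --} The statistics that quantum theory allows in a Bell experiment form a convex set $\Q$, whose boundary decides what can be certified without trusting the devices~\cite{Brunner14,Supic20}. The linear constraints obeyed by this set, known as Tsirelson inequalities, make up its dual $\Q^*$. All of them follow from the extremal ones, which are to quantum theory what facet Bell inequalities are to local models.

When marginals are ignored, both sets are described by semidefinite programming~\cite{Tsirelson87,Wehner06,Thinh19}. Barizien and Bancal found that marginals change the picture~\cite{BB24}. They showed that the Bell expressions maximized by the Tsirelson point form an octagon centered on the Clauser-Horne-Shimony-Holt (CHSH) expression, which is therefore not extremal. They also asked whether extremal behaviors generically have a dual face of nonzero dimension, and suggested that $\Q$ might not be self-dual.

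The scenario with two parties, two settings and two outcomes has since been worked out. Its extremal behaviors are known~\cite{BB25}, and each inequality with a quantum advantage has a unique maximizer~\cite{Sun26,Liu26}. Liu \textit{et al.} showed that the dual faces of nonlocal extremal points have dimension at most two, and that $\Q$ is not self-dual~\cite{Liu26}. Wu \textit{et al.} constructed all these faces and found them to be polytopes~\cite{Wu26}. These works rest on a reduction to two qubits that has no analogue with more settings. With four binary settings per party, $\Q$ is not even semialgebraic~\cite{Gao26}.

Here, we study $\Q^*$ in larger scenarios, with no assumption on the Hilbert space dimension. We first compute the dual dimension of all the analogues of the Tsirelson point, for any number of settings. Next, we find the exact number of settings at which correlation inequalities with a quantum advantage can become extremal. The extremal inequalities exhibited in~\cite{BB24,Sun26,Liu26} are all saturated by local points, and to our knowledge ours is the first one proven to have a quantum advantage. Lastly, we settle the question of self-duality for any number of parties, settings and outcomes.

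\textit{Dual of the quantum set --} Let Alice and Bob have $m$ and $n$ settings, with observables $A_x$ and $B_y$. We write $X_i$ for any of these $m+n$ observables. Without loss of generality, $X_i^2=1$ and the state $\psi$ is pure. We denote by $\Q$ the closure of the set of behaviors $\bm P=(\av{A_xB_y},\av{X_i})$. A Bell expression reads
\begin{equation}
\beta=(G,h)=\sum_{x,y}G_{xy}A_xB_y+h\cdot X,
\end{equation}
and $\Q^*=\{\beta:\beta\cdot\bm P\le1\ \forall\bm P\in\Q\}$. The dual face of $\bm P$ is $\bm P^\perp=\{\beta\in\Q^*:\beta\cdot\bm P=1\}$, and we call its dimension the dual dimension of $\bm P$. An expression has a \emph{quantum advantage} if its quantum bound exceeds its local bound.

Flipping all outcomes changes the sign of $h$. Hence, if $(G,h)\in\Q^*$, the \emph{correlation expression} $G\equiv(G,0)$ is in $\Q^*$ too. We use two known facts about such expressions.

First, the set $\Q_{\rm c}$ of quantum correlators consists of the matrices $C_{xy}=u_x\cdot u_y$, where the $u_i$ are real unit vectors~\cite{Tsirelson87}. Any such vectors have a realization on a maximally entangled state with $\av{X_iX_j}=u_i\cdot u_j$ and vanishing marginals. We call its behavior $\bm P_C$.

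Second, by semidefinite duality~\cite{Wehner06}, $G\in\Q^*$ iff there are diagonal matrices $\Lambda_A,\Lambda_B$ such that
\begin{equation}\label{eq:K}
K=\frac12\begin{pmatrix}\Lambda_A&-G\\-G^T&\Lambda_B\end{pmatrix}
\end{equation}
satisfies $K\succeq0$ and $\tr K=1$. We call $K$ a certificate of $G$. In any realization,
\begin{equation}\label{eq:delta}
\delta^2:=1-G\cdot\bm P=\sum_{i,j}K_{ij}\av{X_iX_j}.
\end{equation}
In particular, unit vectors reach the value $1$ iff $\sum_jK_{ij}u_j=0$ for all $i$, which we abbreviate as $Ku=0$.

We say that $h$ is a \emph{tilt} of $G$ if $(G,\varepsilon h)\in\Q^*$ for some $\varepsilon>0$. Equivalently,
\begin{equation}\label{eq:tilt}
\av{h\cdot X}=O(\delta^2),
\end{equation}
with a constant that does not depend on the realization. Tilts form a vector space. If $G$ has a nonzero tilt, it is the midpoint of $(G,\pm\varepsilon h)$ and is not extremal. This is how CHSH decomposes in~\cite{BB24}.

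\textit{Tsirelson points --} We call $\bm P_C$ a Tsirelson point when $C$ is an exposed point of $\Q_{\rm c}$ of rank $r\ge2$. These are all the nonlocal exposed points of $\Q_{\rm c}$. They include the maximizers of the CHSH, chained~\cite{Braunstein90} and elegant~\cite{Gisin07} expressions, and the entanglement they require grows without bound with $r$~\cite{Tsirelson87}. As recalled in Appendix~\ref{app:cert}, the vectors of each party then span the same space $\R^r$, and:
\begin{enumerate}
\item[(a)] the matrices $u_iu_i^T$ span all symmetric $r\times r$ matrices;
\item[(b)] some $G_0$, with no zero row or column, has a certificate $K_0$ with kernel $\{(u_i\cdot e)_i:e\in\R^r\}$.
\end{enumerate}

\textit{Perturbative restriction --} Following the variational approach of~\cite{BB24}, we begin with necessary conditions. Take any unit vectors $u_i$, with correlators $C$, and let $(G,h)\in\bm P_C^\perp$. Then $G\in\bm P_C^\perp$, so its certificate satisfies $Ku=0$. Moreover, the state is an eigenvector of eigenvalue $1$ for the Bell operators of both $(G,h)$ and $G$. Therefore $h\cdot X\psi$ vanishes, and the norm of this vector is $|\sum_ih_iu_i|$. Altogether,
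\begin{equation}\label{eq:var}
\begin{gathered}
\sum_yG_{xy}u_y\in\R u_x,\qquad\sum_xG_{xy}u_x\in\R u_y,\\
\sum_{x,y}G_{xy}C_{xy}=1,\qquad\sum_ih_iu_i=0.
\end{gathered}
\end{equation}
For a Tsirelson point, property (a) and Lemma~\ref{lem:stress} of Appendix~\ref{app:cert} leave $(m-r)(n-r)+m+n-\frac{r(r+1)}2-1$ free parameters in $G$. There are $m+n-r$ more in $h$. The solutions of Eq.~\eqref{eq:var} thus form an affine space of dimension
\begin{equation}\label{eq:dim}
d^*=(m-r)(n-r)+2(m+n)-\frac{r(r+3)}2-1.
\end{equation}

\textit{Quantum bounds --} The difficulty is to show that all these directions are allowed. When $\sum_ih_iu_i=0$, the Cauchy-Schwarz inequality gives only $\av{h\cdot X}=O(\delta)$, one order short of Eq.~\eqref{eq:tilt}. We gain the missing order through a criterion that applies to arbitrary correlation expressions.

Let $G$ have quantum bound $1$ and no zero row or column, and let $K$ be a certificate. Arrange a basis of $\ker K$ as the columns of a matrix, and call $u_i\in\R^r$ its rows. Any optimal unit vectors can be written as $\Phi u_i$ for a linear map $\Phi$. We fix such a map and set $q(\alpha,\gamma)=\Phi\alpha\cdot\Phi\gamma$, extended bilinearly to $\mathbb C^r$, so that $q(u_i,u_i)=1$. Let $W$ be the complex span of the matrices $u_iu_i^T$. We call $\alpha\in\mathbb C^r$ a \emph{regular null vector} if, for some $\gamma\in\mathbb C^r$,
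\begin{equation}\label{eq:null}
\begin{aligned}
\alpha\alpha^T&\in W,&q(\alpha,\alpha)&=0,\\
\alpha\gamma^T+\gamma\alpha^T&\in W,&q(\alpha,\gamma)&\ne0.
\end{aligned}
\end{equation}
The next two statements are proven in Appendix~\ref{app:tilt}.

\begin{Proposition}\label{prop:tilt}
Let $h\in\R^{m+n}$. If $\sum_ih_i\,p(u_i)=0$ for every complex cubic form $p$ that vanishes on all regular null vectors, then $h$ is a tilt of $G$.
\end{Proposition}

\begin{Corollary}\label{cor:rigid}
Let the vectors $u_i$, $i\in I$, span a subspace $F$ on which $q$ has rank at least $2$, and let their squares $u_iu_i^T$ span all symmetric tensors on $F$. Then every $h$ supported on $I$ with $\sum_ih_iu_i=0$ is a tilt of $G$.
\end{Corollary}

Let us apply this to the expression $G_0$ of a Tsirelson point, for which $q$ is the Euclidean product. By (a), every $h$ allowed by Eq.~\eqref{eq:var} is a tilt of $G_0$. By (b), every $G$ that is allowed by Eq.~\eqref{eq:var} and close to $G_0$ lies in $\Q^*$, since its matrix $K$ has unit trace, is close to $K_0$ and vanishes on $\ker K_0$. By convexity, $\bm P_C^\perp$ contains a neighborhood of $G_0$ in the affine space~\eqref{eq:var}.

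Furthermore, $\bm P_C$ is the only maximizer of $G_0$ in $\Q$ (see Appendix~\ref{app:tilt}). An expression in the relative interior of $\bm P_C^\perp$ is a mixture of elements of this face that gives positive weight to $G_0$, so it inherits this property. We have shown the following.

\begin{Theorem}\label{thm:face}
For every Tsirelson point $\bm P_C$, the affine hull of $\bm P_C^\perp$ is given by Eq.~\eqref{eq:var}, and the dual dimension is given by Eq.~\eqref{eq:dim}. Every expression in the relative interior of $\bm P_C^\perp$ is maximized by $\bm P_C$ alone.
\end{Theorem}

Since $d^*\ge m+n-r\ge2$, all Tsirelson points have a nonzero dual dimension, which answers the first question of~\cite{BB24} for this class. For $m=n=r=2$ we recover the dimension of the octagon. The elegant point ($m=r=3$, $n=4$) has $d^*=4$, and the chained point with $m$ settings per party has $d^*=m^2-2$.

Unlike in the minimal scenario, these faces need not be polytopes. By Lemma~\ref{lem:stress}, one affine section of $\bm P_C^\perp$ is the operator-norm ball of $(m-r)\times(n-r)$ matrices. When $(m-r)(n-r)\ge2$, the single point $\bm P_C$ therefore saturates infinitely many extremal Tsirelson inequalities.

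\textit{An obstruction to marginal terms --} One might now expect every correlation expression to have a tilt. This can fail when the optimal measurements can be deformed in two ways. The idea is to let two noncommuting operators on an auxiliary qubit control the deformations, each with amplitude $a$, and to polarize this qubit by the same amount $a$. The marginals then move at order $a^3$, while the Bell value drops only at order $a^4$. Appendix~\ref{app:obs} gives this realization and derives the following constraint.

\begin{Proposition}\label{prop:obs}
Let $K$ be a certificate of $G$. Let $v_i\in\R^3$ be unit vectors and $\xi_i,\xi_i'\in\R^3$ be orthogonal to $v_i$, with $Kv=K\xi=K\xi'=0$. Then every tilt of $G$ satisfies
\begin{equation}\label{eq:obs}
\sum_ih_if_i=0,\qquad f_i=v_i\cdot(\xi_i\times\xi_i').
\end{equation}
\end{Proposition}

The sum in Eq.~\eqref{eq:obs} is known in geometry as the symplectic form of a space of polygons~\cite{Kapovich96}.

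\textit{An extremal inequality with a quantum advantage --} Consider the expression
\begin{equation}\label{eq:cube}
\begin{split}
\beta_\square={}&(A_1+A_2+A_3)B_0\\
&+(-A_0+A_2-A_3)B_1\\
&+(-A_0-A_1+A_3)B_2\\
&+(-A_0+A_1-A_2)B_3,
\end{split}
\end{equation}
whose twelve terms are the edges of a cube. We write it as $\sum_y(\Omega A)_yB_y$, where $\Omega^T\Omega=3$. Then
\begin{equation}\label{eq:sos}
4\sqrt3-\beta_\square=\frac1{2\sqrt3}\sum_yN_y^2,
\end{equation}
with $N_y=\sqrt3B_y-(\Omega A)_y$. This bound, an instance of the singular value bound of~\cite{Epping13}, is reached when the $u_x$ are the canonical basis of $\R^4$ and the $u_y$ are the rows of $\Omega/\sqrt3$. Call $\bm P_\square$ the corresponding behavior. For a deterministic point, the $(\Omega A)_y$ are four odd integers whose squares add up to $12$. The local bound is thus $3+1+1+1=6<4\sqrt3$.

Let us determine all $(G,h)\in\bm P_\square^\perp$. The vectors of each party form an orthonormal basis, so the first line of Eq.~\eqref{eq:var} gives $G_{xy}=\lambda_xC_{xy}=\mu_yC_{xy}$ for some reals $\lambda_x,\mu_y$. As $C_{xy}\ne0$ whenever $x\ne y$, these eight numbers are equal, and $G=\beta_\square/(4\sqrt3)$. The vector $h$ is then a tilt of this expression, and Eq.~\eqref{eq:var} gives $h\cdot X=\sum_yg_yN_y$ for some $g\in\R^4$.

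Appendix~\ref{app:obs} lists vectors for which Eq.~\eqref{eq:obs} reads $g\cdot\varphi=0$, with $\varphi\ne0$. Further constraints follow by symmetry. The signed permutations
\begin{equation}
\begin{split}
J_1&:(a_0,a_1,a_2,a_3)\mapsto(a_1,-a_0,-a_3,a_2),\\
J_2&:(a_0,a_1,a_2,a_3)\mapsto(a_2,a_3,-a_0,-a_1)
\end{split}
\end{equation}
commute with $\Omega$. For any product $J$ of them, the relabeling $A\to JA$, $B\to JB$ preserves $\beta_\square$ and sends the tilt $g$ to $J^Tg$. Hence $g$ is orthogonal to $\varphi$, $J_1\varphi$, $J_2\varphi$ and $J_1J_2\varphi$. These vectors form an orthogonal basis of $\R^4$, because $J_1$, $J_2$ and $J_1J_2$ are orthogonal and antisymmetric. So $g=0$, and
\begin{equation}
\bm P_\square^\perp=\{\beta_\square/(4\sqrt3)\}.
\end{equation}

This remains true if the parties have further settings. Indeed, give each extra setting a unit vector orthogonal to all the others. Then $Ku=0$ forces the corresponding diagonal entry of $K$ to vanish, and with it the whole row since $K\succeq0$. The corresponding entry of $h$ vanishes by Eq.~\eqref{eq:var}.

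With fewer settings, no such example exists. In Appendix~\ref{app:three}, we show that a correlation inequality with a quantum advantage then either decomposes into other correlation inequalities, or has a nonzero tilt by Proposition~\ref{prop:tilt}. This gives a sharp threshold.

\begin{Theorem}\label{thm:threshold}
The set $\Q^*$ has an extremal point with a quantum advantage and no marginal terms if and only if $\min(m,n)\ge4$. In that case, $\beta_\square\le4\sqrt3$ is an exposed extremal Tsirelson inequality.
\end{Theorem}

\textit{Self-duality --} In the minimal scenario, $\Q_{\rm c}$ is isomorphic to its dual~\cite{Fritz12,Le23}, but $\Q$ is not~\cite{Liu26}. Fritz also showed that his duality map fails for three parties~\cite{Fritz12}. We now allow any finite numbers of parties, settings and outcomes, and define $\Q^*$ with the uniformly random behavior as origin.

A self-duality would exchange the deterministic points with the facets of $\Q$. Since all deterministic points are equivalent under relabelings, all facets would be equivalent to a positivity constraint. Appendix~\ref{app:dual} turns this remark into a counting argument and proves the following.

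\begin{Theorem}\label{thm:dual}
In any Bell scenario with at least two parties, at least two settings per party and at least two outcomes per setting, no linear map sends $\Q$ onto $\Q^*$.
\end{Theorem}

\textit{Conclusion --} We gave two criteria for adding marginal terms to a correlation inequality at no cost, one sufficient and one necessary. They yield the dual dimension of every Tsirelson point. They also show that the non-extremality of CHSH is the rule for correlation inequalities with a quantum advantage up to three settings, and that this rule fails at four. In addition, we ruled out self-duality in all nontrivial scenarios.

Two questions remain open. Theorem~\ref{thm:face} does not locate the boundary of the dual faces in the marginal directions, as was done for two settings in~\cite{BB24,Wu26}. We also lack a criterion for tilts that is both necessary and sufficient, which would classify all extremal correlation inequalities.

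\appendix
\onecolumngrid

\section{Tools for correlation expressions}\label{app:cert}

The material of this appendix is essentially known. Lemma~\ref{lem:stress} is a version of the results of Bolker and Roth~\cite{Bolker80} and of Connelly and Gortler~\cite{Connelly17} on stresses of bipartite frameworks (see also~\cite{Grone90}), and property (a) goes back to Tsirelson~\cite{Tsirelson87}. We include proofs for completeness.

\begin{Lemma}\label{lem:stress}
Let the vectors $u_x$ and the vectors $u_y$ each span $\R^r$, and let $s$ be the dimension of the space of linear relations among the $m+n$ matrices $u_iu_i^T$.
\begin{enumerate}
\item The matrices of the form~\eqref{eq:K} with $Ku=0$ form a vector space of dimension $s+(m-r)(n-r)$. Their diagonals are exactly the solutions of
\begin{equation}\label{eq:balance}
\sum_x(\Lambda_A)_{xx}u_xu_x^T=\sum_y(\Lambda_B)_{yy}u_yu_y^T=:S.
\end{equation}
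\item For a fixed solution with $\Lambda_A,\Lambda_B\succ0$, these matrices are parametrized affinely by an $(m-r)\times(n-r)$ matrix $\Theta$. One has $K\succeq0$ iff $\|\Theta\|\le1$, and $\dim\ker K=r$ if $\|\Theta\|<1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $U_A,U_B$ be the matrices with rows $u_x,u_y$, and let $U_A^+,U_B^+$ be left inverses. The condition $Ku=0$ reads $GU_B=\Lambda_AU_A$ and $U_A^TG=U_B^T\Lambda_B$. Computing $U_A^TGU_B$ in two ways gives Eq.~\eqref{eq:balance}. Conversely, if Eq.~\eqref{eq:balance} holds, a solution is
\[
G=\Lambda_AU_AU_B^++(U_A^+)^TU_B^T\Lambda_B-(U_A^+)^TSU_B^+.
\]
The homogeneous equations $GU_B=0$, $U_A^TG=0$ have a solution space of dimension $(m-r)(n-r)$. This proves the first point.

For the second point, $V_A=\Lambda_A^{1/2}U_AS^{-1/2}$ and $V_B=\Lambda_B^{1/2}U_BS^{-1/2}$ have orthonormal columns. Complete them into orthogonal matrices $(V_A,V_A')$ and $(V_B,V_B')$. The solutions are $G=\Lambda_A^{1/2}\hat G\Lambda_B^{1/2}$ with $\hat G=V_AV_B^T+V_A'\Theta V_B'^T$. The matrix $K$ is congruent to $\left(\begin{smallmatrix}1&-\hat G\\-\hat G^T&1\end{smallmatrix}\right)$. The latter is positive semidefinite iff $\|\hat G\|\le1$, and its nullity is the number of singular values of $\hat G$ equal to $1$.
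\end{proof}

\emph{Properties (a) and (b).} Let $G_1$ expose $C$ in $\Q_{\rm c}$, with value $1$ and certificate $K_1$, and let the unit vectors $u_i$ represent $C$. No row $x$ of $G_1$ vanishes, since replacing $u_x$ by $\pm u_y$ would then give two distinct maximizers. The same holds for columns, so $K_1\succeq0$ has a positive diagonal. The equation $K_1u=0$ now puts the vectors of each party in the span of those of the other. The dimension of this common span is the rank $r$ of $C$.

If (a) failed, some symmetric $E\ne0$ would satisfy $u_i^TEu_i=0$ for all $i$. For small $\varepsilon$, the unit vectors $(1+\varepsilon E)^{1/2}u_i$ would be optimal, with correlators $C+\varepsilon U_AEU_B^T\ne C$. This is a contradiction. For (b), apply Lemma~\ref{lem:stress} to the diagonal of $K_1$, with $\Theta=0$. No row or column of the resulting $G_0$ vanishes, because $G_0U_B=\Lambda_AU_A$ and $G_0^TU_A=\Lambda_BU_B$.

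Conversely, (a) and (b) imply that $G_0$ exposes $C$ in $\Q_{\rm c}$. Indeed, optimal unit vectors have the form $\Phi u_i$ by (b), and (a) forces $\Phi^T\Phi=1$. This covers the chained and elegant points, for which (a) is immediate and Eq.~\eqref{eq:balance} holds with $\Lambda_A=1/m$ and $\Lambda_B=1/n$.

\section{Second order bound on the marginals}\label{app:tilt}

We use the notation introduced before Proposition~\ref{prop:tilt}. All constants in $O(\cdot)$ are independent of the realization and of its dimension. Moving operators from one party to the other, as done below, is a standard technique for XOR games, see e.g.~\cite{Slofstra11}.

Write $K=\sum_lk_lk_l^T$, so that $\delta^2=\sum_l\|k_l\cdot X\psi\|^2$. The vectors $k_l$ span $(\ker K)^\perp$. Hence, for every fixed $g\in\mathbb C^{m+n}$,
\begin{equation}\label{eq:lin}
\sum_ig_iu_i=0\quad\Longrightarrow\quad\|g\cdot X\psi\|=O(\delta).
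\end{equation}
Since $K$ has a positive diagonal and $Ku=0$, the vectors of each party span $\R^r$. We can thus choose real linear forms $c_i$ with $\sum_xc_x(\alpha)u_x=\sum_yc_y(\alpha)u_y=\alpha$, and set
\[
Y(\alpha)=\sum_xc_x(\alpha)A_x,\qquad Z(\alpha)=\sum_yc_y(\alpha)B_y,\qquad\alpha\in\mathbb C^r.
\]
By Eq.~\eqref{eq:lin}, each linear combination $Y=\sum_xg_xA_x$ has a counterpart $Z=Z(\sum_xg_xu_x)$ on Bob's side such that $(Y-Z)\psi$ and $(Y-Z)^\dagger\psi$ have norm $O(\delta)$.

Call a fixed polynomial $R$ in Alice's observables \emph{small} if $R\psi$ and $R^\dagger\psi$ have norm $O(\delta)$. For $R,R'$ small and $Y$ linear in the $A_x$, three rules hold:
\begin{enumerate}
\item[(R1)] $YR$ and $RY$ are small, because $RY\psi=R(Y-Z)\psi+ZR\psi$, and similarly for the adjoints;
\item[(R2)] $\av{RR'}=O(\delta^2)$, by the Cauchy-Schwarz inequality;
\item[(R3)] $\av{RY}-\av{YR}=\av{R(Y-Z)}-\av{(Y-Z)R}=O(\delta^2)$.
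\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:tilt}]
To each realization we attach the cubic form
\[
t(\alpha)=\av{Y(\alpha)^3}-q(\alpha,\alpha)\av{Y(\alpha)}.
\]

\emph{Step 1: $t$ controls the marginals.} Let $Y_i=Y(u_i)$ and $D_i=X_i-Y_i$. The operator $D_i$ is hermitian, and $\|D_i\psi\|=O(\delta)$ by Eq.~\eqref{eq:lin}. Using $X_i^2=1$,
\begin{align*}
Y_i^2-1&=-X_iD_i-D_iX_i+D_i^2,\\
Y_i^3-Y_i&=-D_i-X_iD_iX_i+X_iD_i^2+D_iX_iD_i+D_i^2X_i-D_i^3.
\end{align*}
If $i$ is a setting of Bob, $X_i$ commutes with $D_i$, and the right-hand sides equal $(D_i-2X_i)D_i$ and $-2D_i+D_i(3X_i-D_i)D_i$. If $i$ is a setting of Alice, $D_i$ is small. The rules then give $\av{X_iD_iX_i}=\av{D_i}+O(\delta^2)$, and the terms with at least two factors $D_i$ have expectation $O(\delta^2)$. In both cases, $Y_i^2-1$ is small and
\begin{equation}\label{eq:ti}
t(u_i)=-2\av{D_i}+O(\delta^2).
\end{equation}

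\emph{Step 2: $t$ is of second order on regular null vectors.} There is a linear map from complex symmetric matrices to polynomials in the $A_x$ such that
\begin{equation}\label{eq:anti}
\alpha\gamma^T+\gamma\alpha^T\ \longmapsto\ Y(\alpha)Y(\gamma)+Y(\gamma)Y(\alpha)-2q(\alpha,\gamma).
\end{equation}
It sends $u_iu_i^T$ to $Y_i^2-1$, so it sends all of $W$ to small polynomials. Let $\alpha,\gamma$ satisfy Eq.~\eqref{eq:null}, with $\gamma$ rescaled so that $q(\alpha,\gamma)=1/2$, and write $Y=Y(\alpha)$, $Y'=Y(\gamma)$. Then $R=Y^2$ and $R'=YY'+Y'Y-1$ are small, and
\[
Y^3=Y^3(YY'+Y'Y-R')=R(RY')+(RYY')Y-(RY)R'.
\]
The first and last terms have expectation $O(\delta^2)$ by (R1) and (R2). By (R3), the middle term has the same expectation as $YRYY'=R(RY')$, up to $O(\delta^2)$. Therefore $t(\alpha)=\av{Y^3}=O(\delta^2)$.

\emph{Step 3: conclusion.} For any linear form $\ell$, the cubic form $q(\alpha,\alpha)\ell(\alpha)$ vanishes on regular null vectors. The hypothesis thus gives $\sum_ih_iu_i=0$, so that $h\cdot X=\sum_ih_iD_i$. Cubic forms make up a finite-dimensional space, so the hypothesis also says that $p\mapsto\sum_ih_ip(u_i)$ is a fixed finite linear combination of evaluations at regular null vectors. Applying this to $p=t$, Eq.~\eqref{eq:ti} and Step 2 give
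\[
\av{h\cdot X}=-\frac12\sum_ih_it(u_i)+O(\delta^2)=O(\delta^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
In the complexification of $F$, the null vectors of $q$ form a hypersurface, and those outside the radical of $q|_F$ are regular. The radical has codimension at least $2$, so regular null vectors are dense in this hypersurface. A quadratic form of rank at least $2$ has no repeated factor. Hence a cubic form $p$ that vanishes on regular null vectors satisfies $p(\alpha)=q(\alpha,\alpha)\ell(\alpha)$ on $F$, with $\ell$ linear. Then $\sum_ih_ip(u_i)=\ell(\sum_ih_iu_i)=0$, and Proposition~\ref{prop:tilt} applies.
\end{proof}

\emph{Uniqueness of the maximizer of $G_0$.} The correlators are fixed by Appendix~\ref{app:cert}, so it suffices to show that $\av{X_i}=O(\delta)$. As $r\ge2$, there is a unit vector $w$ orthogonal to $u_i$. By (a) and Eq.~\eqref{eq:anti}, $Y(w)^2-1$ and $Y_iY(w)+Y(w)Y_i$ are small. Also, $Z(w)^2-Y(w)^2=(Z(w)+Y(w))(Z(w)-Y(w))$ gives $\|Z(w)^2\psi-\psi\|=O(\delta)$. Up to $O(\delta)$, we thus have
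\[
\av{X_i}\approx\av{Y_i}\approx\av{Z(w)Y_iZ(w)}\approx\av{Y(w)Y_iY(w)}\approx-\av{Y(w)^2Y_i}\approx-\av{X_i}.
\]

\section{Order three variations}\label{app:obs}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices and $a\in(-1,1)$. On $\mathbb C^2\otimes\mathbb C^2$, define
\[
M_i=(v_i\cdot\sigma)\otimes1+a\left[(\xi_i\cdot\sigma)\otimes\sigma_1+(\xi_i'\cdot\sigma)\otimes\sigma_2\right].
\]
Since $\xi_i$ and $\xi_i'$ are orthogonal to $v_i$, we have $\xi_i\times\xi_i'=f_iv_i$ and
\[
M_i^2=1+a^2H_i,\qquad H_i=|\xi_i|^2+|\xi_i'|^2-2f_i\,(v_i\cdot\sigma)\otimes\sigma_3\succeq0.
\]
The matrices
\begin{equation}\label{eq:round}
\hat X_i=M_i(1+a^2H_i)^{-1/2}=M_i-\frac{a^2}2\left(|\xi_i|^2+|\xi_i'|^2\right)(v_i\cdot\sigma)\otimes1+a^2f_i\,1\otimes\sigma_3+O(a^3)
\end{equation}
are hermitian and square to the identity. Their traces are integers that depend continuously on $a$, so they vanish.

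Identify $\mathbb C^4\otimes\mathbb C^4$ with the $4\times4$ matrices, equipped with the Hilbert-Schmidt product. Let $A_x$ be left multiplication by $\hat X_x$, let $B_y$ be right multiplication by $\hat X_y$, and take the state
\[
\psi=\sqrt\rho,\qquad\rho=\tfrac14(1+a\,1\otimes\sigma_3).
\]
By Eq.~\eqref{eq:round}, the marginals are
\[
\av{X_i}=\tr(\rho\hat X_i)=\frac a4\tr\left[(1\otimes\sigma_3)\hat X_i\right]=a^3f_i+O(a^4).
\]
The matrix $\psi=\frac12+O(a)$ commutes with $(v_i\cdot\sigma)\otimes1$, so $[\psi,M_i]=O(a^2)$. For both parties, the vector $X_i\psi$ is therefore the matrix product $M_i\psi$ up to $O(a^2)$. Since $\sum_jK_{ij}M_j=0$, Eq.~\eqref{eq:delta} gives $\delta^2=O(a^4)$. For a tilt, Eq.~\eqref{eq:tilt} then requires $a^3\sum_ih_if_i=O(a^4)$, and the claim follows as $a\to0$.
\end{proof}

\emph{Vectors for $\beta_\square$.} For the certificate~\eqref{eq:sos}, $Kv=0$ means $\sqrt3\,v_y=\sum_x\Omega_{yx}v_x$, and likewise for $\xi$ and $\xi'$. With $c=1/\sqrt3$, we choose Alice's vectors as in the first table. Bob's vectors follow in the second.
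\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
x&v_x&\xi_x&\xi_x'\\\hline
0&(c,c,c)&(\frac13-c,\ \frac13+c,\ -\frac23)&(-\frac23,\frac13,\frac13)\\
1&(1,0,0)&(0,0,1)&(0,1,-1)\\
2&(0,1,0)&(0,0,-1)&0\\
3&(0,0,1)&0&0
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
y&\sqrt3\,v_y&\sqrt3\,\xi_y&\sqrt3\,\xi_y'\\\hline
0&(1,1,1)&0&(0,1,-1)\\
1&(-c,\ 1-c,\ -1-c)&(c-\frac13,\ -c-\frac13,\ -\frac13)&(\frac23,-\frac13,-\frac13)\\
2&(-1-c,\ -c,\ 1-c)&(c-\frac13,\ -c-\frac13,\ -\frac13)&(\frac23,-\frac43,\frac23)\\
3&(1-c,\ -1-c,\ -c)&(c-\frac13,\ -c-\frac13,\ \frac83)&(\frac23,\frac23,-\frac43)
\end{array}
\]
On each row, $v_i$ is a unit vector orthogonal to $\xi_i$ and $\xi_i'$. For $h\cdot X=\sum_yg_yN_y$, Eq.~\eqref{eq:obs} becomes $g\cdot\varphi=0$, with $\varphi_y=\sqrt3f_{B_y}-\sum_x\Omega_{yx}f_{A_x}$. The tables give $f_{A_1}=-1$ and $f_{A_2}=f_{A_3}=f_{B_0}=0$. Hence $\varphi_0=1$, and $\varphi\ne0$ as claimed.

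\section{Decomposition when one party has at most three settings}\label{app:three}

Let $\min(m,n)\le3$, and suppose that $G$ has a quantum advantage and is extremal in $\Q^*$. Its quantum bound is then $1$. We reach a contradiction by finding a nonzero tilt. A decomposition remains valid when unused settings are added, so we may delete the zero rows and columns of $G$.

Define $K$, $u_i\in\R^r$, $q$ and $W$ as in the main text. The vectors of each party span $\R^r$, so $r\le\min(m,n)\le3$. The quantum advantage implies that
\begin{equation}\label{eq:adv}
\text{no real linear form $\ell$ satisfies $\ell(u_i)^2=1$ for all $i$,}
\end{equation}
since the outcomes $\ell(u_i)$ would lie in $\ker K$ and reach the value $1$. In particular, $q$ has rank at least $2$.

Suppose that the vector space of Lemma~\ref{lem:stress} has dimension at least $2$. It then contains a traceless $K'\ne0$, which is not diagonal because all $u_i$ are nonzero. As $K'$ vanishes on $\ker K$, the matrices $K\pm\varepsilon K'$ are certificates for small $\varepsilon$, and they decompose $G$. Hence $s\le1$. Up to scale, Eq.~\eqref{eq:balance} is therefore the only relation among the $u_iu_i^T$, and it involves all of them. So $\dim W=m+n-1$, and every proper subfamily of the $u_iu_i^T$ is linearly independent.

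If $W$ contains all symmetric matrices, Corollary~\ref{cor:rigid} gives a nonzero tilt, as $m+n>r$. Since $\dim W=m+n-1$ with $m,n\ge r$, the only other case is $m=n=r=3$ and $\dim W=5$. Then $W$ is the annihilator of a real quadratic form $\kappa\ne0$. This form vanishes on the $u_i$, which span $\R^3$, so it is indefinite. Its rank is $2$ or $3$.

\emph{Rank 2.} The real zeros of $\kappa$ are two planes $F_1,F_2$. By independence, each plane contains at most three of the six vectors $u_i$. So each contains exactly three, and their squares span the symmetric tensors on it. Three vectors in a plane are linearly dependent, so Corollary~\ref{cor:rigid} gives a nonzero tilt if $q$ has rank $2$ on $F_1$ or on $F_2$. Otherwise, $q(\alpha,\alpha)=\ell_j(\alpha)^2$ on $F_j$, for real linear forms $\ell_1,\ell_2$. Their signs can be chosen so that they agree on the line $F_1\cap F_2$. They then extend to a single linear form on $\R^3$, against Eq.~\eqref{eq:adv}.

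\emph{Rank 3.} In a suitable real basis, the real zeros of $\kappa$ are the multiples of $\alpha(z)=(1,z,z^2)$, $z\in\R$, and of $(0,0,1)$. Any null direction of $\kappa$ can play the role of $(0,0,1)$, so we pick one that contains no $u_i$ and on which $q\ne0$. Then $u_i=b_i\alpha(z_i)$ with $b_i,z_i$ real, and $\chi(z)=q(\alpha(z),\alpha(z))$ is a polynomial of degree $4$ that is nonnegative on $\R$.

If $\chi$ had no simple complex root, it would be the square of a real quadratic polynomial. We could write this polynomial as $\ell(\alpha(z))$, and $\ell$ would contradict Eq.~\eqref{eq:adv}. So $\chi$ has a simple root $\zeta$, which is not real since $\chi\ge0$ on $\R$. The space $W$ contains $\alpha(z)\alpha(z)^T$ for all complex $z$, and hence also its derivative. Moreover, $2q(\alpha(\zeta),\alpha'(\zeta))=\chi'(\zeta)\ne0$. Thus $\alpha(\zeta)$ is a regular null vector, and so is $\alpha(\bar\zeta)$.

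If a cubic form $p$ vanishes on both, then $p(\alpha(z))$ is $(z-\zeta)(z-\bar\zeta)$ times a polynomial of degree at most $4$. By Proposition~\ref{prop:tilt}, every real solution of
\[
\sum_{i=1}^6h_i\,b_i^3\,|z_i-\zeta|^2\,z_i^j=0,\qquad j=0,\dots,4,
\]
is a tilt. These are five real equations in six unknowns, so a nonzero tilt exists. This completes the proof of Theorem~\ref{thm:threshold}.

\section{Absence of self-duality}\label{app:dual}

Consider $N\ge2$ parties, and let setting $x$ of party $k$ have $o_{kx}\ge2$ outcomes. Let $\mathcal L\subset\Q\subset\mathcal{NS}$ be the local, closed quantum and no-signaling sets, and let $d$ be their common dimension. Call a point of $\Q$ or $\Q^*$ a \emph{corner} if its dual face has dimension $d-1$. Linear isomorphisms send corners to corners. Every facet inequality of $\mathcal L$ that holds on $\Q$ is a corner of $\Q^*$. This applies to the positivity constraints, which are facets of $\mathcal L$~\cite{Pironio05}.

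\begin{Lemma}\label{lem:corner}
The corners of $\Q$ are the deterministic points.
\end{Lemma}

\begin{proof}
A deterministic point is a vertex of the polytope $\mathcal{NS}$, so its dual face has dimension $d-1$ already in $\mathcal{NS}^*\subset\Q^*$. Any other $\bm P\in\Q$ has a single-party probability $p\in(0,1)$. In a projective realization, let $\Pi$ be the corresponding projector. After normalization, the state $(1+\tau\Pi)\psi$ gives a table of probabilities
\[
\bm P(\tau)=\frac{\bm P+\tau\bm P'+\tau^2\bm P''}{1+(2\tau+\tau^2)p},
\]
where the entries of $\bm P'$ and $\bm P''$ are bounded by $2$. If $\bm P$ is only a limit of realizable behaviors, a convergent subsequence provides a curve of the same form in $\Q$. Along this curve, $p$ has derivative $2p(1-p)\ne0$ at $\tau=0$. Every $\beta\in\bm P^\perp$ is thus orthogonal to a nonzero tangent vector, besides satisfying $\beta\cdot\bm P=1$. Hence $\dim\bm P^\perp\le d-2$.
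\end{proof}

\begin{Lemma}\label{lem:density}
Let $o_k=\max_xo_{kx}$, and let $f\ne0$ be an affine function of the behavior that takes values in $\{0,1\}$ on deterministic points. The fraction of these points where $f=1$ is at least $\prod_ko_k^{-1}$. Equality holds only if $f$ is a probability $P(a_1\dots a_N|x_1\dots x_N)$.
\end{Lemma}

\begin{proof}
For one party, $f=\sum_xg_x(a_x)$, where $a_x$ is the outcome assigned to setting $x$. If two of the $g_x$ were nonconstant, $f$ would take at least three values. So $f$ depends on a single $a_x$, and the claim follows.

For more parties, view $f$ as a matrix whose rows are indexed by the strategies of the first party, and whose columns are indexed by those of the others. A nonzero column has a fraction of ones at least $o_1^{-1}$, so at least this fraction of the rows is nonzero. By induction, each nonzero row has a fraction of ones at least $\prod_{k\ge2}o_k^{-1}$. This gives the bound. At equality, exactly a fraction $o_1^{-1}$ of the rows is nonzero, so every nonzero column is the indicator of these rows. Then $f$ is the product of a column and a row, both at equality, and we conclude by induction.
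\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Suppose that $T(\Q)=\Q^*$. The map $T$ is invertible, since $\Q^*$ has dimension $d$. Relabelings of outcomes act transitively on the corners of $\Q$. Conjugating by $T$, the linear automorphisms of $\Q^*$ act transitively on the corners of $\Q^*$. Their transposes are automorphisms of $\Q$, which permute the deterministic points by Lemma~\ref{lem:corner}.

For any corner $\beta$ of $\Q^*$, the values of $1-\beta\cdot\bm P$ on deterministic points are therefore a permutation of those of any given positivity constraint. Choose this constraint with $o_{kx_k}=o_k$ for all $k$. Lemma~\ref{lem:density} then shows that $\beta$ is itself a positivity constraint. Equating the numbers of corners of $\Q$ and $\Q^*$, we get
\[
\prod_k\prod_xo_{kx}=\prod_k\sum_xo_{kx}.
\]
A product of two or more integers, each at least $2$, exceeds their sum unless it is $2\times2$. So every party has two binary settings.

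For $N\ge3$, we use the inequality
\[
P(000|000)+P(110|011)+P(011|101)+P(101|110)\le1.
\]
It is a facet of the tripartite local polytope that holds for quantum behaviors and is violated by some no-signaling ones~\cite{Almeida10}. Conditioning it on fixed settings and outcomes of the other $N-3$ parties preserves the last two properties, and gives a facet of $\mathcal L$ by Pironio's lifting theorem~\cite{Pironio05}. This is a corner of $\Q^*$ that is not a positivity constraint, a contradiction.

The remaining case $N=2$ is due to Liu \textit{et al.}~\cite{Liu26}. It also follows from the above, together with the argument that Ref.~\cite{BB24} gives for one particular map. Taking duals in $T(\Q)=\Q^*$ yields $T^T(\Q)=\Q^*$. So both $T$ and $T^T$ send the $16$ deterministic points onto the $16$ positivity constraints. In particular $T^T(\mathcal L)=\mathcal{NS}^*$, whose dual statement is $T(\mathcal{NS})=\mathcal L^*$. The other vertices of $\mathcal{NS}$ are the $8$ Popescu-Rohrlich boxes, and those of $\mathcal L^*$ are the $8$ relabelings of $\beta_{\rm CHSH}/2$~\cite{Barrett05}, so $T$ maps the former to the latter. The Tsirelson point of CHSH is such a box divided by $\sqrt2$. This extremal point of $\Q$ is thus sent to a relabeling of $\beta_{\rm CHSH}/(2\sqrt2)$, which is not extremal in $\Q^*$ by~\cite{BB24} or by Corollary~\ref{cor:rigid}. This is again a contradiction.
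\end{proof}

\end{document}
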